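\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\ba}{\mathbf{a}}
\newcommand{\del}{\partial}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calW}{\mathcal{W}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\drop}{drop}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\irr}{irr}
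\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Reducibility along subvarieties]
{Resonance and reducibility of $A$-hypergeometric systems along subvarieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schulze and Walther proved that, pyramids aside, an $A$-hypergeometric system is reducible over the rational functions exactly when its parameter is resonant.

We decide, for every matrix, every parameter and every subvariety of the coefficient torus, whether the system is reducible along a generic translate of that subvariety. For an indecomposable matrix, a nonresonant system stays irreducible even in one variable, unless an explicit Kummer symmetry prevents it.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

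An integer $d\times n$ matrix $A$ and a vector $\beta\in\CC^d$ determine the $A$-hypergeometric $D$-module $M_A(\beta)$ of Gel'fand, Graev, Kapranov and Zelevinsky. Over the field $K=\CC(x_1,\dots,x_n)$ it becomes a connection $V$ of finite rank. One says that $M_A(\beta)$ has irreducible monodromy if $V$ is simple. The following is known.
\begin{enumerate}
\item[(I)] For nonresonant $\beta$ the connection $V$ is simple. For nonconfluent Cohen--Macaulay systems this goes back to \cite{GKZ90}; see also \cite{Beu11}.
\item[(II)] In general, $V$ is simple if and only if $A$ is a pyramid over a resonance center of $\beta$ \cite{SW12}. The module $M_A(\beta)$ itself is simple if and only if $\beta$ is nonresonant \cite{Sai11}.
\item[(III)] Criterion (II) carries over to binomial and Horn systems \cite{BMW19}.
\end{enumerate}

These statements involve all $n$ partial derivatives at once. In applications one often lets a single coefficient $x_k$ vary, or confines $x$ to a subvariety. Irreducibility with respect to the remaining derivatives is a much stronger property. In Theorems~\ref{thm-nec} and~\ref{thm-suf} we characterize it for generic translates. Together they give the following result; the terminology is explained in Sections~\ref{sec-prelim} and~\ref{sec-blocks}.

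\begin{thm}\label{thm-main}
Let $A$ have distinct columns that generate $\ZZ^d$, let $\beta\in\CC^d$, and let $\iota\colon Z\to(\CC^*)^n$ be a morphism from an irreducible variety. The restriction of $V$ to the generic translate of $Z$ is simple if and only if
\begin{enumerate}
\item $A$ is a pyramid over a resonance center of $\beta$,
\item $Z$ moves every proper block of $A$, and
\item for no Kummer period $\kappa$ is $\iota^*x^\kappa$ a rational function on $Z$.
\end{enumerate}
\end{thm}

For $Z=(\CC^*)^n$, conditions (2) and (3) hold automatically, and one gets the theorem of Schulze and Walther. As in that theorem, $A$ may be confluent, nonpositive and not Cohen--Macaulay, and $\beta$ is arbitrary. If $A$ is indecomposable, (2) only says that $Z$ does not map into an orbit of the $d$-torus. A Kummer period is a fractional shift under which $\prod_j\Gamma(s_j)$, restricted to $As=\beta$, changes by a rational factor. Only special matrices admit one. For all other indecomposable matrices, resonance equals reducibility along generic translates of \emph{every} curve not contained in an orbit (Corollary~\ref{cor-curves}).

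For $n=d+1$, Kummer periods are the Kummer induction of \cite[Ch.~3]{Kat90}; compare \cite{BH89}. For nonconfluent systems, Zariski's theorem covers lines in general position, and Forsg{\aa}rd and Matusevich \cite{FM20} show that the monodromy group survives on certain coordinate subspaces. Neither result covers a line parallel to a coordinate axis.

If the restriction is reducible although $V$ is simple, then $\End_K(V)$ contains a minimal differential subalgebra $B\ne K$ that is constant along $Z$. It is a field or central simple. We study $B$ on the lines parallel to all coordinate axes. On each of them $V$ has Euler characteristic zero, and some singularity of $V$ moves under torus translations that fix $B$. This forces a field $B$ to be a Kummer extension. For a central simple $B$ it forces a splitting of the critical values of $\sum_jx_jt^{\ba_j}$, and then of $A$. We use Katz's index of rigidity \cite{Kat96} and his $p$-curvature test for irregularity \cite{Kat70}. The Mellin transform in Section~\ref{sec-blocks} follows the viewpoint of \cite{LS91}.

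\section{Hypergeometric system and generic translates}\label{sec-prelim}

\subsection{Hypergeometric $D$-module}

The columns $\ba_1,\dots,\ba_n$ of $A$ are distinct and generate $\ZZ^d$. We identify sets of columns with sets of indices. Put $\theta_j=x_j\del_j$, and $\theta_w=\sum_jw_j\theta_j$ for $w\in\CC^n$. The Euler fields $E_i=\sum_ja_{i,j}\theta_j$ generate the action of $T=(\CC^*)^d$ on $\CC^n$. The module $M=M_A(\beta)$ is the quotient of the Weyl algebra $D$ by the left ideal generated by all $E_i-\beta_i$ and all $\del^u-\del^{u'}$ with $Au=Au'$. We set $V=K\otimes_{\CC[x]}M$.

A \emph{face} is a subset $F\subseteq A$ such that some linear form vanishes on $F$ and is positive on $A\smallsetminus F$. The faces index the $T$-orbits $O_F$ of the toric variety $Y\subseteq\CC^n$ with coordinate ring $\CC[\NN A]$. The smallest face $L$ consists of the columns that occur in a relation with nonnegative coefficients. A \emph{resonance center} of $\beta$ is a minimal face $F$ with $\beta\in\ZZ^d+\CC F$. The parameter is \emph{nonresonant} if $A$ is a resonance center. The matrix $A$ is a \emph{pyramid} over $F$ if no column outside $F$ occurs in a linear relation.

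Let $\beta$ be nonresonant. Then $M$ is simple \cite{Sai11}, and its rank $r$ is the normalized volume $\vol(A)$ of the convex hull of $A\cup\{0\}$ \cite{Ado94}. By \cite[Cor.~3.8]{SW09} and \cite[\S2]{SW12}, every $\del_j$ acts bijectively on $M$, and
\begin{equation}\label{eq-GM}
M\cong\CC[x][t^{\pm1}]\Big/\sum_i\mathcal E_i\,\CC[x][t^{\pm1}],\qquad
\mathcal E_i=t_i\del_{t_i}+\sum_ja_{i,j}x_jt^{\ba_j}-\beta_i .
\end{equation}
Here $\del_j$ acts as $\del/\del x_j+t^{\ba_j}$.

\subsection{Generic translates}

Let $g=(g_1,\dots,g_n)$ be indeterminates, and let $\Omega$ be an algebraic closure of $\CC(g)$. The substitution $x_j=g_j\iota_j$ embeds $K$ into $\Omega(Z)$. The \emph{restriction to the generic translate of $Z$} of a connection $X$ over $K$ is
\[
X_Z=\Omega(Z)\otimes_KX,
\]
viewed as a connection relative to $\Omega$. All data are defined over a countable field. Hence $X_Z$ is simple if and only if the pullback of $X$ along $z\mapsto g\,\iota(z)$ is simple for very general $g\in(\CC^*)^n$.

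A \emph{differential subalgebra} of $\End_K(V)$ is a $K$-subalgebra that is a subconnection. It is \emph{minimal} if it is minimal among those different from $K$.

\begin{lem}\label{lem-clifford}
If $V$ is simple, then $V_Z$ is semisimple. If moreover $V_Z$ is not simple, there is a minimal differential subalgebra $B$ with $B_Z$ trivial. Such a $B$ is a field or is central simple over $K$.
\end{lem}

\begin{proof}
Let $G$ be the differential Galois group of $V$. It does not change upon pullback to $K_1=\CC(g)(Z)=K(Z)$, equipped with all $\CC$-derivations. Let $K_2\supseteq K_1$ be the Picard--Vessiot field, and let $C\subseteq K_2$ be the field of constants of the $\CC(g)$-linear derivations of $K_1$. The differential field $CK_1=C(Z)$ is $G$-stable, so it corresponds to a normal subgroup $N$ of $G$.

For the $\CC(g)$-linear derivations, $K_2\supseteq C(Z)$ is generated by a fundamental matrix and has no new constants. So it is a Picard--Vessiot extension for them as well, with the same Picard--Vessiot ring. Up to extension of constants, $N$ is therefore the Galois group of $V_Z$. By Clifford's theorem it acts semisimply. If it acts reducibly, its commutant is a $G$-stable algebra other than $\CC$. This yields a differential subalgebra other than $K$ with trivial restriction, and we take a minimal one inside it.

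The radical of $B$ is the kernel of the trace form, hence a subconnection. It is nilpotent and $V$ is simple, so it vanishes. Central idempotents are horizontal, so $B$ is simple. Its center is a differential subalgebra, hence equals $B$ or $K$.
\end{proof}

An \emph{order vector} of $Z$ is a vector $w=(\ord_H\iota_j)_j\in\ZZ^n$, where $H$ is a prime divisor on a smooth birational model of $Z$. Given $w$ and $\lambda\in\CC^*$, we write $X^\lambda$ for the pullback of $X$ under $x_j\mapsto\lambda^{w_j}x_j$.

\begin{lem}\label{lem-invariant}
Let $B$ be minimal with $B_Z$ trivial, and let $w$ be an order vector. Then $B$ is spanned by eigenvectors of $\theta_w$ with integer eigenvalues. In particular, $B^\lambda\cong B$ as differential algebras.
\end{lem}

\begin{proof}
Choose local coordinates with $H=\{\tau=0\}$. On $K(Z)\otimes_KB$, the $\CC(g)$-linear derivation $\tau\del_\tau$ acts as $\tau\del_\tau+\theta_w+O(\tau)$. It kills a nonzero element of trace zero. The leading coefficient in $\tau$ of that element, evaluated at a general point of $H$, is a nonscalar eigenvector of $\theta_w$ in $B$ with integer eigenvalue.

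All such eigenvectors span a differential subalgebra, which must be $B$. If $e_i$ is an eigenbasis with eigenvalues $n_i$, then $\sum h_i(x)e_i\mapsto\sum h_i(\lambda^wx)\lambda^{n_i}e_i$ gives the isomorphism.
\end{proof}

\subsection{Connections on the line}

Let $\Bbbk$ be a field isomorphic to $\CC$, let $X$ be a connection over $\Bbbk(z)$, and let $P\in\PP^1(\Bbbk)$. By the Levelt--Turrittin theorem there are a root $\tau$ of the local coordinate $z-P$ (or $1/z$) and a basis of $X\otimes\Bbbk(\tau)$ in which $\tau\del_\tau$ acts as
\begin{equation}\label{eq-LT}
\nabla=\tau\del_\tau+\diag(\tau q_i')+(\text{a matrix without pole at }\tau=0),
\end{equation}
with $q_i\in\tau^{-1}\Bbbk[\tau^{-1}]$. The $q_i$ are the \emph{exponential parts} at $P$. Let $\deg q_i$ be the pole order in the unramified coordinate, and put $\irr_PX=\sum_i\deg q_i$. Let $z_P(X)$ be the dimension of the space of formal horizontal sections at $P$, and put $\drop_PX=\rk X-z_P(X)$. We set
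\[
\delta_P=\drop_P+\irr_P\quad(P\ne\infty),\qquad\delta_\infty=\irr_\infty,\qquad
\chi(X)=\rk X-\sum_P\delta_P(X),
\]
and $\chi(X,X')=\chi(\Hom(X,X'))$. The latter is symmetric and additive in direct sums. A \emph{singular datum} of $X$ is a pair $(P,q)$, where $P=\infty$ or $\delta_P(X)>0$, and $q$ is an exponential part at $P$, possibly zero.

We recall the index formulas from \cite[\S2.9]{Kat90} and \cite[Ch.~IV]{Mal91}. Let $X_{\min}$ be the minimal extension of $X$ to a module over the Weyl algebra. For finite $P$, its characteristic cycle has multiplicity $\delta_P(X)$ at $P$. The operator $\del_z$ has index $\chi(X)$ on $X_{\min}$, and index $\rk X-\delta_P(X)$ on the analytic stalk at $P$. Its kernel on $X_{\min}$ is the space of horizontal sections of $X$, whose dimension we call $h^0(X)$. The minimal extension to $\PP^1$ has Euler characteristic $\chi(X)+z_\infty(X)$. Thus
\begin{equation}\label{eq-index}
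\chi(X)\le h^0(X),\qquad\chi(X,X)+z_\infty(\End X)\le2h^0(\End X).
\end{equation}

\begin{lem}\label{lem-tensor}
Let $U$ have rank at least two and $h^0(\End U)=1$. Let $W_1,W_2,\dots$ be an infinite sequence of pairwise nonisomorphic simple connections of equal rank with $\chi(U,W_i)=0$. Assume that each $W_i$ has a singular datum that is not one of $U$. Then $\End U$ is regular at all finite points and irregular at $\infty$.
\end{lem}

\begin{proof}
Write $r_U$ and $r_W$ for the ranks.

\emph{Step 1: $\chi(U,U)=1$.} Since $\chi(U,W_i)=0$, the degrees of all exponential parts of $U$ and of the $W_i$ are bounded by one constant $C\ge1$. On integer combinations of these connections consider the bilinear forms
\[
b_P(X,X')=(C+1)\rk X\rk X'-\delta_P(\Hom(X,X')).
\]
The form $z_P(\Hom(X,X'))$ is positive semidefinite. Indeed, two formal Jordan blocks of lengths $l,l'$ contribute $\min(l,l')$ if they have the same simple type, and zero otherwise. Next, $C-\deg(q-q')$ is the measure of the set of $\rho\in[0,C]$ with $\deg(q-q')\le\rho$. For each $\rho$ this is an equivalence relation, and for $\rho<\varepsilon=1/(r_U!\,r_W!)$ it is equality. If $n_q(X)$ denotes the multiplicity of $q$ at $P$, it follows that
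\begin{equation}\label{eq-psd}
b_P(X,X)\ge\varepsilon\sum_qn_q(X)^2 .
\end{equation}

Suppose that $\chi(U,U)\le0$. The class $X=\sum_{i\le N}(r_UW_i-r_WU)$ has rank zero. By \eqref{eq-index} and Schur's lemma,
\[
0\le\sum_Pb_P(X,X)=\chi(X,X)\le r_U^2N+r_W^2N^2\chi(U,U).
\]
So $\chi(U,U)=0$ and $b_P(X,X)=O(N)$. Let $\Sigma$ consist of $\infty$ and the singular points of $U$.

For $P\in\Sigma$, sum $n_q(X)$ over the exponential parts $q$ of $U$ at $P$. The result is $-r_U$ times the number of exponential parts of $W_1,\dots,W_N$ at $P$, counted with multiplicity, that are not among those of $U$. By \eqref{eq-psd} this number is $O(\sqrt N)$. Moreover,
\[
0=\chi(U,X)=\sum_{P\in\Sigma}b_P(U,X)-r_U^2\sum_{i\le N}\sum_{P\notin\Sigma}\delta_P(W_i),
\]
and the first sum is $O(\sqrt N)$ by the Cauchy--Schwarz inequality. So only $O(\sqrt N)$ of $W_1,\dots,W_N$ have a singular datum that is not one of $U$. This contradiction and \eqref{eq-index} give $\chi(U,U)=1$.

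\emph{Step 2: the point $\infty$.} By \eqref{eq-index} we now have $z_\infty(\End U)\le1$. If $\End U$ were regular at $\infty$, then $U$ would formally be a rank one twist of a regular connection there. This would give $z_\infty(\End U)\ge r_U\ge2$.

\emph{Step 3: a finite point $P$.} Identify $\Bbbk$ with $\CC$. By Step 1, $\del_z$ is surjective on $(\End U)_{\min}$. This module is dense in its analytic stalk at $P$, which is a countable inductive limit of Banach spaces. On the stalk the image of $\del_z$ has finite codimension, so it is closed by the open mapping theorem. Hence $\del_z$ is surjective on the stalk. So the convergent meromorphic horizontal endomorphisms of $U$ at $P$ form a space of dimension $h=r_U^2-\delta_P(\End U)$.

Extend the germ of $U$ at $P$ to a connection $U'$ on $\PP^1$ whose only other singularity is a regular one at $\infty$. The endomorphisms just counted extend to $U'$, so $h^0(\End U')=h=\chi(U',U')$. Now \eqref{eq-index} gives $z_\infty(\End U')\le h$. Hence every matrix commuting with the monodromy $\sigma$ of $U'$ is an endomorphism of $U'$. The differential Galois group of $U'$ therefore lies in the bicommutant $\CC[\sigma]$ and is commutative.

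Thus $\End U'$ is a direct sum of rank one twists of unipotent connections. A summand with a nonzero formal horizontal section at $P$ is regular there, so all such sections converge. This means $\drop_P(\End U)=r_U^2-h=\delta_P(\End U)$, that is, $\irr_P(\End U)=0$.
\end{proof}

\section{Blocks and Kummer periods}\label{sec-blocks}

A \emph{circuit} is a primitive vector $v\in\ker_\ZZ A$ of minimal support. We write $|v|=\sum_jv_j$, and $v_S$ for the part of $v$ supported on a set $S$.

\begin{dfn}
The \emph{blocks} of $A$ are the parts of the finest partition $A=\bigsqcup A_i$ with $\ker A=\bigoplus\ker A_i$. They are the connected components of the matroid of $A$. A block is \emph{proper} if it has at least two columns. We say that $Z$ \emph{moves} $A_i$ if $\iota^*x^v$ is nonconstant for some $v\in\ker_\ZZ A_i$.
\end{dfn}

\begin{rmk}\label{rmk-blocks}
One has $\ZZ^d=\bigoplus\ZZ A_i$. Accordingly $\beta=\sum\beta^i$, and $M$ is the exterior tensor product of the $M_{A_i}(\beta^i)$. A block that is not proper is the zero column or a column that occurs in no relation. It contributes a factor of rank one. Condition (1) of Theorem~\ref{thm-main} says that $\beta^i$ is nonresonant for every proper block. A proper block has volume at least two, because the only lattice points of a unimodular simplex are its vertices.
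\end{rmk}

\begin{lem}\label{lem-circuit}
If $Z$ moves the block containing $k$, then there are an order vector $w$ and a circuit $v$ with $v_k\ne0$ and $w\cdot v\ne0$.
\end{lem}

\begin{proof}
Some order vector $w$ is a nonzero linear form on the kernel of that block. The coordinate forms on this kernel represent the dual matroid, which is connected. It stays connected when $w$ is added. So some hyperplane spanned by coordinate forms contains neither $w$ nor the $k$-th form. Its annihilator is spanned by the required circuit.
\end{proof}

\begin{dfn}
A \emph{Kummer period} of $(A,\beta)$ is a vector $\kappa\in\QQ^n\smallsetminus\ZZ^n$ with $A\kappa=0$ such that
\begin{equation}\label{eq-period}
\prod_{\kappa_j\ne0}\frac{\Gamma(s_j+\kappa_j)}{\Gamma(s_j)}
\end{equation}
is a rational function on the affine space $\calS=\{s\in\CC^n\mid As=\beta\}$.
\end{dfn}

\begin{rmk}\label{rmk-periods}
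This condition is easy to test. Group the nonconstant functions $s_j$ on $\calS$ according to the line spanned by their linear part. Within one group write $s_j=l_j\ell+\gamma_j$, where $l_j\in\ZZ$ and $\ell$ is a linear form with $\ell(\ker_\ZZ A)=\ZZ$. For $\alpha\in\CC/\ZZ$ put
\[
n_\pm(\alpha)=\#\{j\mid\pm l_j>0,\ l_j\alpha+\gamma_j\in\ZZ\}.
\]
For large $N\in\NN$, this is the pole order of $\prod\Gamma(s_j)$ along $\ell=\alpha\mp N$. By Gauss's multiplication formula, \eqref{eq-period} is rational if and only if, in each group, $n_+$ and $n_-$ are invariant under translation by $\ell(\kappa)$.

In particular, if $\kappa_j\notin\ZZ$, then the group of $j$ contains some $i\ne j$ with $l_il_j>0$. This means that a hyperplane through the origin strictly separates $\ba_i$ from $\ba_j$ and contains all other columns.
\end{rmk}

\begin{lem}\label{lem-period}
Let $\beta$ be nonresonant, let all blocks be proper, and let $\kappa\in\QQ^n\smallsetminus\ZZ^n$. There is a nonzero $e\in\End_K(V)$ with $[\theta_j,e]=\kappa_je$ for all $j$ if and only if $\kappa$ is congruent modulo $\ZZ^n$ to a Kummer period.
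\end{lem}

\begin{proof}
Put $\gamma(s)=\prod_j\Gamma(s_j+1)^{-1}$. Let $\mathcal G$ be the direct sum, over the components $\calS'$ of $\calS+\ZZ^n$, of the spaces $\CC(\calS')\,\gamma|_{\calS'}$. It is a $D[x^{-1}]$-module, where $\theta_j$ multiplies by $s_j$ and $x_j$ replaces $s_j$ by $s_j-1$. Sending $1$ to $\gamma|_\calS$ embeds the simple module $M[x^{-1}]$ into $\mathcal G$. Every nonzero $D[x^{-1}]$-submodule of $V$ or of $\mathcal G$ meets $M[x^{-1}]$. So this module is the unique simple submodule of both.

An $e$ as in the statement is bijective, and hence preserves $M[x^{-1}]$. The Euler fields have joint spectrum $\beta+\ZZ^d$ on this module, so $A\kappa\in\ZZ^d$. After multiplying $e$ by a monomial we have $A\kappa=0$. On the component $\calS$, the commutation rules force
\[
(eh)(s)=\pi(s)\,h(s-\kappa),
\]
where $\pi$ is periodic under $\ker_\ZZ A$ and is a rational multiple of $\gamma(s)/\gamma(s-\kappa)$. Conversely, such a $\pi\neq0$, extended periodically, defines a bijection of $\mathcal G$ with the required commutation rules. It preserves $M[x^{-1}]$. Thus $e$ exists if and only if \eqref{eq-period} is the product of a rational and a periodic function.

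In that case, comparing orders along $\ell=\alpha\pm N$ shows that each $n_+-n_-$ is invariant under $\ell(\kappa)$. It remains to see that $n_+$ and $n_-$ have disjoint supports. Otherwise there are $i,j$ in one group with $l_i>0>l_j$, and $s\in\calS$ with $s_i,s_j\in\ZZ$. Then $F=A\smallsetminus\{i,j\}$ is a face and $\beta\in\ZZ^d+\CC F$. This contradicts nonresonance.
\end{proof}

\section{Singularities on coordinate lines}

In this section $\beta$ is nonresonant and all blocks are proper. Let $K_k$ be an algebraic closure of $\CC(x_j\mid j\ne k)$. For a connection $X$ over $K$, let $X_k=K_k(x_k)\otimes_KX$, with the derivation $\del_k$. This is a connection on the \emph{$k$-line} over $K_k$.

\begin{lem}\label{lem-okubo}
The connection $V_k$ is semisimple, and its minimal extension is $K_k[x_k]\otimes_{\CC[x]}M$. Every direct summand $X$ of $V_k$ has $\chi(X)=0$.
\end{lem}

\begin{proof}
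Semisimplicity is Lemma~\ref{lem-clifford} for the $k$-th coordinate subtorus. Let $M'=\CC(x_j\mid j\ne k)\otimes M\subseteq V$, and let $M''\subseteq M'$ be the minimal extension in the variable $x_k$. For $j\ne k$, the map $M''\to M'/M''$ induced by $\del_j$ is linear over the Weyl algebra in $x_k$. Its target is torsion, so it vanishes. Since $M$ is simple, $M''=M'$. Finally, $\del_k$ is bijective on $M'$, so it has index zero on each summand.
\end{proof}

\subsection{Discriminants}

Let $\hat A$ have the columns $(1,0)$ and $(1,\ba_j)$, indexed by $0,1,\dots,n$. For $S\subseteq\hat A$ let $\Delta_S$ be the $S$-discriminant. If the dual variety of $S$ is a hypersurface, $\Delta_S$ is its equation; it is then irreducible and homogeneous, and involves exactly the variables $x_j$, $j\in S$. Otherwise $\Delta_S=1$. We need three facts. The first two hold for any homogeneous configuration in place of $\hat A$.
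\begin{enumerate}
\item[(a)] The principal determinant is $E_{\hat A}=\prod_G\Delta_G^{m_G}$, where $G$ runs over the nonempty faces. Here $m_G\ge1$ is the multiplicity of the projective toric variety along the orbit of $G$ \cite[Ch.~10, Thm.~1.2; Ch.~5, Thm.~3.16]{GKZ94}. By semicontinuity of multiplicity, $m_{G'}\ge m_G$ for $G'\subseteq G$.
\item[(b)] For any $S\subseteq\hat A$, the discriminant $\Delta_S$ divides the part of $E_{\hat A}$ of lowest degree in the variables outside $S$. Indeed, this initial form is a product of powers of the principal determinants of the cells of a subdivision \cite[Ch.~10, Thm.~1.12$'$]{GKZ94}, and $S$ is a face of a cell.
\item[(c)] For general $\beta_0$, the parameter $(\beta_0,\beta)$ is nonresonant for $\hat A$. The module $\hat M=M_{\hat A}(\beta_0,\beta)$ is then simple of rank $r$, and it is regular by a theorem of Hotta. The conormal variety of a hypersurface has multiplicity $m_G$ in its characteristic cycle if the hypersurface is $\{\Delta_G=0\}$, and multiplicity zero otherwise \cite[\S1, Thms.~4.21, 4.28]{SW08}.
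\end{enumerate}

\begin{lem}\label{lem-drop}
Let $P\in K_k$. If $P$ is a root of $\Delta_G$ for a face $G\not\ni0$ of $\hat A$, then $\drop_PV_k=m_G$. Otherwise $\drop_PV_k=0$.
\end{lem}

\begin{proof}
Map $\CC[x]$ to $K_k$ by $x_k\mapsto P$. By Lemma~\ref{lem-okubo}, the fiber $K_k\otimes_{\CC[x]}M$ has dimension $r-\drop_PV_k$. The module $N=K_k\otimes_{\CC[x]}\hat M$ is regular holonomic on the $x_0$-line. By (c) and the same argument for $\hat M$, its rank is $r-m_G$ in the first case and $r$ in the second.

In the presentation \eqref{eq-GM} of $\hat M$, the operator $\mathcal E_0$ eliminates $x_0$, and then $\del_0$ acts as $t_0$. Hence $N/(\del_0-1)N\cong K_k\otimes_{\CC[x]}M$. Let $\mu$ be the sum of the characteristic multiplicities of $N$ at finite points. Since $N$ is regular, $\del_0-1$ is injective of index $-\mu$, while $\del_0$ has index $\rk N-\mu$. As $\del_0$ is bijective, $\mu=\rk N$.
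\end{proof}

\subsection{Critical values}

For $S\subseteq A$ put $f_S=\sum_{j\in S}x_jt^{\ba_j}$. Let $\calC\subseteq\overline K$ be the finite set of critical values on $T(\overline K)$ of the $f_F$, where $F$ runs over the faces of $A$. A critical point of $f_F$ with value $c$ gives a point $\xi\in O_F$ of
\[
\Lambda=\Big\{\xi\in Y(\overline K)\Bigm|\sum_jx_j\xi_j\ba_j=0\Big\},
\]
and one has $c=\sum_jx_j\xi_j$ and $\del_jc=\xi_j$. So $c\mapsto dc$ is a bijection $\calC\to\Lambda$, and $c$ determines the face $F(c)=\{j\mid\del_jc\ne0\}$. Each $c$ is homogeneous of degree one and is killed by the Euler fields. By (a), the roots of $E_{\hat A}$ as a polynomial in $x_0$ lie in $-\calC$.

\begin{lem}\label{lem-crit}
Let $v$ be a circuit.
\begin{enumerate}
\item If $|v|\ne0$, then $\supp v\subseteq F(c)$ for some $c\in\calC$.
\item Suppose that $v_k\ne0$ and $w\cdot v\ne0$. Then either $\theta_k\theta_wc\ne0$ for some $c\in\calC$, or some $\Delta_G$ with $0\notin G$ involves $x_k$ and is not $w$-homogeneous.
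\end{enumerate}
\end{lem}

\begin{proof}
Let $c_S$ be a critical value of $f_S$, for any $S\subseteq A$. Then $-c_S$ is a root of $\Delta_{S\cup\{0\}}$. Substitute $\epsilon x_j$ for $x_j$, $j\notin S$. By (b), some $c\in\calC$ acquires a Puiseux expansion in $\epsilon$ with constant term $c_S$. Hence a polynomial in $\theta_1,\dots,\theta_n$ that does not kill $c_S$ does not kill $c$.

Put $Q=\supp v$. If $|v|\ne0$, a nonzero multiple of $x^{v/|v|}$ is a critical value of $f_Q$. This proves (1), and also (2) in this case. From now on let $|v|=0$.

Suppose that $Q$ lies in a face $G_0\not\ni0$ of $\hat A$. By (a) and (b) for $G_0$, the binomial $\Delta_Q$ divides an initial form of some $\Delta_G$ with $G\subseteq G_0$. The two exponents of $\Delta_Q$ differ by $v$. So the second alternative holds.

Otherwise the barycenter of $Q$ is a convex combination of columns of $\hat A$ that involves the column $0$. So there is $v'\in\ker_\ZZ A$ that is nonnegative outside $Q$ and has $|v'|<0$. Choose it with minimal support $R$ outside $Q$. Then $R\ne\emptyset$, and $v,v'$ span the relations on $S=Q\cup R$. At $x=\mu(v+\epsilon v')$, the point $t=1$ is critical for $f_S$, with value $c_S=\mu\epsilon|v'|$. The invariants $y=x^v$ and $y'=x^{v'}$ take the values
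\[
y=y_0\big(1+|v'_Q|\epsilon+\cdots\big),\qquad y'=\mu^{|v'|}\epsilon^{|v'_R|}\cdot(\text{a unit in }\epsilon),
\]
where $y_0\ne0$. Since $|v'_Q|<|v'|<0$, we can solve for $\epsilon$ and $\mu$. This gives
\[
c_S=(y')^{1/|v'|}(y-y_0)^\rho\cdot(\text{a unit in }y-y_0),\qquad\rho=|v'_Q|/|v'|>1 .
\]
The coefficient of $(y-y_0)^{\rho-2}$ in $\theta_k\theta_wc_S$ is a nonzero multiple of $\rho(\rho-1)v_k(w\cdot v)$. So the first alternative holds.
\end{proof}

For a finite set $\calW\subseteq\ZZ^n$, let $\calN\subseteq\overline K$ be the vector space of all functions that are integral over $\CC[x]$ and are killed by all $\theta_w$, $w\in\calW$.

\begin{lem}\label{lem-pcurv}
\begin{enumerate}
\item The polar part of any $c\in\calC$ at a pole over the $k$-line is an exponential part of $V_k$ at that point.
\item Let $B$ be a central simple differential subalgebra that, for each $w\in\calW$, is spanned by eigenvectors of $\theta_w$ with integer eigenvalues. Assume that all $B_k$ are regular at finite points, and that some $B_k$ is irregular at $\infty$. Then there is $\phi\ne0$ such that for every $c\in\calC$ there are $c',c''\in\calC\cap(c+\calN)$ with $c'-c''=\phi$.
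\end{enumerate}
\end{lem}

\begin{proof}
We reduce modulo a prime. Consider the finitely many places over the coordinate lines where $V_k$ or $B_k$ is singular or an element of $\calC$ has a pole. Choose a finite extension of $K$ that contains $\calC$ and the data \eqref{eq-LT} at these places, and a smooth model of it on which these places are divisors. Spread everything out over a finitely generated ring $R\subseteq\CC$ that contains the $\beta_i$.

After enlarging $R$, reduction along any map $R\to\FF_p$ preserves the rank of $V$, the set $\Lambda$, the central simplicity and the eigenbases of $B$, and the forms \eqref{eq-LT}. It also preserves the nonvanishing and the pole orders of the finitely many functions that occur below. By Chebotarev's theorem such a map exists with $p>r$, and we fix one. The \emph{spectrum} of a connection is the set of joint eigenvalues of the commuting linear operators $\psi_j=\del_j^p$ on its reduction.

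\emph{The spectrum of $V$ is $\{(dc)^p\mid c\in\calC\}$.} The reduction of $V$ is $N/\sum\mathcal E_iN$ with $N=\FF_p(x)[\NN A]$. Here $\psi_j$ acts as $t^{p\ba_j}$, and
\[
\mathcal E_i^p-\mathcal E_i=\sum_ja_{i,j}x_j^p\psi_j .
\]
These equations define an \'etale $\FF_p^d$-cover $\tilde Y$ of $Y$, and $N$ is a coherent sheaf on $\tilde Y$ whose support maps onto $Y$. Over the open orbit, multiplication by $t^u$ is bijective and shifts $\mathcal E$ by $u$. So the support contains the preimage of the open orbit, which is dense in $\tilde Y$. By Nakayama's lemma, the spectrum is the locus $\mathcal E=0$ of $\tilde Y$. This is the claim.

\emph{Let $X$ be $V$ or $B$, and let $\phi$ be an element of $\calC$ or a difference of two such. If $(d\phi)^p$ is in the spectrum of $X$, then the polar part of $\phi$ at a pole is an exponential part of $X_k$.} Otherwise all $\tau(q_i-\phi)'$ have poles. By \eqref{eq-LT}, the operators $\nabla-\tau\phi'-m$ with $m\in\FF_p$ then strictly lower the order of any nonzero vector, so they are injective. Their product is
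\[
\nabla^p-\nabla-(\tau\phi')^p=(\tau\del_\tau x_k)^p\big(\psi_k-(\del_k\phi)^p\big),
\]
a contradiction. This proves (1).

For (2), let $\Phi$ be the set of differences $\phi$ of elements of $\calC$ such that $(d\phi)^p$ is in the spectrum of $B$. Every point of that spectrum arises in this way. By the previous step, no $\phi\in\Phi$ has a pole over a finite point of a coordinate line. So $\phi$ is integral over $\CC[x]$. The operator $\theta_w^p-\theta_w=\sum_jw_jx_j^p\psi_j$ kills the reduction of $B$, so $\theta_w\phi=0$ for $w\in\calW$. Thus $\Phi\subseteq\calN$. At an irregular point, the leading term of $\nabla^p-\nabla$ is a nonzero diagonal matrix. So $\Phi$ contains some $\phi\ne0$.

Over an algebraic closure, the reductions of $B$ and $V$ have the form $\End(U)$ and $U\otimes W$. The derivation $[\psi_j,-]$ of $\End(U)$ is induced by a unique $\psi_j'$ of trace zero. So $\psi_j=\psi'_j\otimes1+1\otimes\psi''_j$. Since $p>r$, the $\psi'_j$ commute, and hence so do the $\psi''_j$. Write $(d\phi)^p=\upsilon'-\upsilon''$ and $(dc)^p=\upsilon+\omega$, with joint eigenvalues $\upsilon,\upsilon',\upsilon''$ of $\psi'$ and $\omega$ of $\psi''$. Then $\upsilon'+\omega$ and $\upsilon''+\omega$ correspond to elements $c',c''\in\calC$ with $c'-c''=\phi$ and $c'-c,\,c''-c\in\Phi$.
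\end{proof}

\begin{prp}\label{prp-move}
Let $w\in\ZZ^n$, and suppose that some circuit $v$ has $v_k\ne0$ and $w\cdot v\ne0$. Then the connections $(V^\lambda)_k$, $\lambda\in\CC^*$, have infinitely many singular data altogether.
\end{prp}

\begin{proof}
Suppose not. An algebraic function whose minimal polynomial over $K$ has a finite orbit under the $\lambda^w$ is killed by $\theta_w$. Hence every singular datum $(P,q)$ of $V_k$ has $\theta_wq=0$, and $\theta_w(P/x_k)=0$ if $P$ is finite. By Lemma~\ref{lem-drop}, each $\Delta_G$ with $0\notin G$ that involves $x_k$ is $w$-homogeneous.

Let $c\in\calC$ and $\xi=dc$. We show that $\theta_wc=\sum_jw_jx_j\xi_j$ has no pole over the $k$-line. At $\infty$ and at the singular points of $V_k$, the derivation $\theta_w$ acts termwise on Puiseux series and preserves exponents. It kills the polar part of $c$ by Lemma~\ref{lem-pcurv}(1).

Over any other point $P$, the vector $\xi$ has no pole. Otherwise $\xi$ would specialize to a point at infinity of the projective closure of $Y$. That point lies in the orbit of a face $G\not\ni0$ of $\hat A$ and still satisfies $\sum_jx_j\xi_j\ba_j=0$. So the divisor of $\CC^n$ defined by $P$ would lie in the dual variety of $G$. Then $P$ would be a root of $\Delta_G$, hence singular by Lemma~\ref{lem-drop}.

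Therefore $\theta_wc\in K_k$ and $\theta_k\theta_wc=0$ for all $c\in\calC$. This contradicts Lemma~\ref{lem-crit}(2).
\end{proof}

\section{Resonance and periods imply reducibility}

\begin{thm}\label{thm-nec}
If one of the conditions of Theorem~\ref{thm-main} fails, then $V_Z$ is reducible.
\end{thm}

\begin{proof}
If (1) fails, then $V$ itself is reducible by \cite[Thm.~4.1]{SW12}. Assume that (1) holds. By Remarks~\ref{rmk-blocks} and~\ref{rmk-periods}, we may discard the blocks that are not proper. Then $\beta$ is nonresonant.

Suppose that $Z$ does not move the block $A_i$. In the variables of $A_i$, the translates of $Z$ are then tangent to the span of the Euler fields. The tensor factor of $V$ that belongs to $A_i$ has rank at least two. In it, the class of $1$ is an eigenvector of the Euler fields. After restriction, this class spans a proper subconnection of that factor.

Suppose that $\kappa$ is a Kummer period and that $\iota^*x^\kappa$ is rational. The endomorphism $e$ of Lemma~\ref{lem-period} is not a scalar, since $\kappa\notin\ZZ^n$. So $(\iota^*x^{-\kappa})\,e$ is a nonscalar horizontal endomorphism of $V_Z$.
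\end{proof}

\section{Periods follow from reducibility}

\begin{thm}\label{thm-suf}
Assume conditions (1) and (2) of Theorem~\ref{thm-main}. If $V_Z$ is reducible, then $\iota^*x^\kappa$ is rational on $Z$ for some Kummer period $\kappa$.
\end{thm}

As before, we may assume that all blocks are proper and that $\beta$ is nonresonant. Choose $B$ as in Lemma~\ref{lem-clifford}. For each $k$ choose an order vector as in Lemma~\ref{lem-circuit}, and let $\calW$ be the set of these vectors. On the $k$-line, $V^\lambda$ refers to the vector chosen for $k$. By Lemma~\ref{lem-invariant}, all $(V^\lambda)_k$ are modules over the same differential algebra $B_k$.

The $K$-span of the kernel of $\del_k$ on $B$ is a differential subalgebra. So either $B_k$ is trivial, or $h^0(B_k)=1$. Let $I$ be the set of $k$ of the second kind. If $I$ were empty, descending one variable at a time would show that $B$ is spanned by horizontal elements. This contradicts Schur's lemma, so $I\ne\emptyset$.

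\subsection{Fields}

\begin{prp}\label{prp-field}
If $B$ is a field, then it is unramified over $(\CC^*)^n$.
\end{prp}

\begin{proof}
\emph{Step 1: lines lift to lines.} Let $k\in I$. Then $B_k$ has no nontrivial idempotents. So it is the function field of a smooth connected affine curve $C_k$, finite over the affine $k$-line. The connection $V_k$ is the direct image of a connection $W$ over $B_k$, of rank $r_W$ say. Formal horizontal sections and irregularities add up over the fibers. With ramification indices $e_Q$, this gives
\begin{equation}\label{eq-push}
\drop_PV_k=\sum_{Q\mapsto P}\big(\drop_QW+r_W(e_Q-1)\big).
\end{equation}
Let $\delta(W)$ be the sum of the drops of $W$ on $C_k$ and of its irregularities at all places. By Lemma~\ref{lem-okubo} and the Riemann--Hurwitz formula,
\[
0=\chi(V_k)=r_W\,\chi_{\mathrm{top}}(C_k)-\delta(W).
\]
The point $0$ and the branch points do not depend on $\lambda$. By Proposition~\ref{prp-move}, $W$ is therefore irregular somewhere, or singular at a point of $C_k$ that does not lie over $0$. So $\delta(W)>0$. It follows that $C_k$ is an affine line, and that
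\begin{equation}\label{eq-strict}
\sum_{Q\mapsto0}\drop_QW<\delta(W)=r_W .
\end{equation}
Thus $B_k=K_k(y)$ and $x_k=h_k(y)$ for a polynomial $h_k$. For $k\notin I$, the cover of the $k$-line is split. By \eqref{eq-push} and Lemma~\ref{lem-drop}, every branch divisor of $B$ in $\CC^n$ has the form $\{\Delta_G=0\}$ with $0\notin G$. In particular, the branch locus is a cone.

\emph{Step 2: the fiber over $x_k=0$.} For $\rho\in\mathbb R_{>0}^n$, consider the absolute value on $K$ given by $|\sum\gamma_ux^u|=\max\{\rho^u\mid\gamma_u\ne0\}$. Let $\nu(\rho)$ be the number of its extensions to $B$.

The number $\nu(\rho)$ does not change when $\rho$ is multiplied by a positive scalar. Indeed, as the branch locus is a cone, a power of the scaling action of $\CC^*$ lifts to $B$. Hence $B=B_0(\zeta)$, where $B_0$ is finite over $\CC(x_2/x_1,\dots,x_n/x_1)$ and $\zeta^m/x_1\in B_0$ for some $m>0$. Our absolute value is a Gauss norm in $x_1$, and a Gauss norm extends uniquely along a monomial map. So $\nu(\rho)$ is the number of extensions to $B_0$, which depends only on the ratios $\rho_j/\rho_1$.

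Now fix all $\rho_j>1$ with $j\ne k$, and let $\rho_k$ vary. For $k\notin I$ the number $\nu$ stays constant. For $k\in I$, extend the absolute value to $K_k$. The extensions of the Gauss norm of radius $\rho_k$ to $K_k(y)$ correspond to the maximal closed discs of $\{|h_k(y)|\le\rho_k\}$, and $\nu(\rho)$ counts their orbits under the decomposition group. Each disc contains a root of $h_k$. As $\rho_k$ grows, the discs merge, until one is left. So $\nu$ is nonincreasing in $\rho_k$, and equals one for large $\rho_k$.

After scaling, any $\rho$ dominates any given point in all coordinates. Hence $\nu=1$ everywhere. For $k\in I$ and small $\rho_k$, the discs correspond to the distinct roots of $h_k$. So the points of $C_k$ over $0$ are Galois conjugate and have a common ramification index $o$. Then $K_k(x_k^{1/o})$ is a Galois-stable subfield of $B_k$. It descends to a subfield of $B$ of degree $o$ over $K$, and by minimality $o=1$ or $o=[B:K]$. In the second case, $0$ is the only finite branch point on the $k$-line.

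\emph{Step 3.} Suppose that $B$ is branched along a divisor $\{\Delta_G=0\}$ that meets $(\CC^*)^n$. Let $k$ be a vertex of $G$. Then $k\in I$, and $\Delta_G$ has a root $P\ne0$ on the $k$-line. By Step 2, the cover is unramified over $0$. The set $\{k\}$ is a face of $\hat A$ with discriminant $x_k$. Combining \eqref{eq-push}, Lemma~\ref{lem-drop}, fact (a) and \eqref{eq-strict}, we get
\[
r_W\le\drop_PV_k=m_G\le m_{\{k\}}=\drop_0V_k=\sum_{Q\mapsto0}\drop_QW<r_W .
\]
So there is no such divisor. Purity of the branch locus finishes the proof.
\end{proof}

\subsection{Central simple algebras}

\begin{prp}\label{prp-csa}
The algebra $B$ is not central simple over $K$.
\end{prp}

\begin{proof}
Suppose that it is.

\emph{Step 1: the singularities of $B$.} Let $k\in I$. By Tsen's theorem, $B_k\cong\End(U^\vee)$ for a connection $U$ of rank at least two with trivial determinant. Then $(V^\lambda)_k\cong\Hom(U,W^\lambda)$ for some connection $W^\lambda$. Since $B_k\subseteq\End V_k$ is semisimple, so is $U$. Hence so is the summand $W^\lambda$ of $U\otimes(V^\lambda)_k$.

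By Lemma~\ref{lem-okubo}, every simple summand $W$ of a $W^\lambda$ has $\chi(U,W)=0$. By Proposition~\ref{prp-move}, these summands have infinitely many singular data altogether. Their ranks are bounded, so we can select a sequence as in Lemma~\ref{lem-tensor}. Thus $B_k$ is regular at finite points and irregular at $\infty$.

Now Lemma~\ref{lem-pcurv}(2) applies. The function $\phi\ne0$ that it provides is homogeneous of degree one. For the rest of the proof we fix $k$ with $\del_k\phi\ne0$.

\emph{Step 2: the critical values split.} Let $c\in\calC$ and $F=F(c)$. Let $\bar c$ be the arithmetic mean of the class $\calC\cap(c+\calN)$, and put $u=c-\bar c\in\calN$. Since $\calN$ is Galois stable, $u\in K(c)$.

The pair $(x,dc)$ is a generic point of the $n$-dimensional variety
\[
\Lambda_F=\Big\{(x,\xi)\in\CC^n\times O_F\Bigm|\sum_jx_j\xi_j\ba_j=0\Big\},
\]
which is a vector bundle over $O_F$. So $K(c)=\CC(\Lambda_F)$, and all elements of $\calC$ with face $F$ are conjugate over $K$.

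An element of $\calN$ that is killed by the Euler fields is integral over $\CC[x]^T$. It therefore depends only on the variables in the smallest face $L$. This applies to $u$, and to the differences within the class of $c$. Hence all members of that class have face $F$ and are conjugate to $c$. In particular, $\phi$ is a difference of two conjugates of $u$, so $\del_ku\ne0$.

The function $u$ is integral over $\CC[x]$, hence regular on $\Lambda_F$. It is $T$-invariant, homogeneous of degree one on the fibers, and independent of the $x_j$ with $j\notin F$. Since $T$ acts transitively on $O_F$, it follows that
\[
u=\sum_{j\in F}\alpha_jx_j\xi_j=\theta_\alpha c
\]
for some $\alpha\in\CC^F$. The same identity holds for the conjugates of $c$. Averaging over the class gives $\theta_\alpha\bar c=0$, and therefore $\theta_\alpha u=u$.

\emph{Step 3: the face $F$ splits.} For $j\in F$ put $s_j=\theta_jc$ and $\mu_j=\theta_ju/s_j$. Then $\theta_\alpha s_j=\mu_js_j$ and $\theta_\alpha\mu_j=\mu_j(1-\mu_j)$. Choose $v\in\ker_\ZZ A$ that is positive on $L$ and zero elsewhere. Take the logarithmic $\theta_\alpha$-derivative of the toric relation $s^v=x^v$, and then apply $\theta_\alpha$ repeatedly. This gives
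\[
\sum_{j\in L}v_j\,\mu_j^m(1-\mu_j)=0\qquad\text{for all }m\ge1 .
\]
As all these $v_j$ are positive, Vandermonde's determinant shows that $\mu_j\in\{0,1\}$ for $j\in L$. Hence $(\theta_ju)_j=s_J$ for a set $J$ with $k\in J\subseteq L$.

The Euler fields and the $\theta_w$, $w\in\calW$, kill $u$. Thus $As_J=0$ and $w\cdot s_J=0$. But $s$ is a generic point of $\ker F$. So $J$ is a union of blocks of $F$, and all $w\in\calW$ vanish on $\ker J$.

Let $L_0$ be the block of $L$ that contains $k$. We have shown that $L_0$ is a block of $F(c)$ for \emph{every} $c\in\calC$, and that $\calW$ vanishes on $\ker L_0$.

\emph{Step 4.} By the choice of $\calW$, the set $L_0$ is then not a block of $A$. Choose a minimal set $S\subseteq A\smallsetminus L_0$ with $\QQ S\cap\QQ L_0\ne0$. Then $S$ is independent, and the intersection is a line $\QQ\ba$.

The block $L_0$ carries a positive relation of full support. So both $\ba$ and $-\ba$ are positive combinations of independent subsets of $L_0$. This yields two relations of minimal support that agree on $S$, and whose parts on $L_0$ are nonzero and of opposite signs. Their coordinate sums differ, so one of them is nonzero. By Lemma~\ref{lem-crit}(1), the support of that relation lies in some $F(c)$. Then $L_0$ is not a block of $F(c)$, a contradiction.
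\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-suf}]
By Lemma~\ref{lem-clifford} and Propositions~\ref{prp-field} and~\ref{prp-csa}, $B$ is the function field of a nontrivial \'etale cover of $(\CC^*)^n$. So it contains an element $e=x^\kappa$ with $\kappa\in\QQ^n\smallsetminus\ZZ^n$, and $[\theta_j,e]=\kappa_je$. By Lemma~\ref{lem-period}, we may take $\kappa$ to be a Kummer period. The subconnection $Ke$ of $B$ has trivial restriction to the generic translate of $Z$. This means that $\iota^*x^\kappa$ is rational.
\end{proof}

\subsection{Consequences}

By Remark~\ref{rmk-periods}, Theorem~\ref{thm-main} has the following special case.

\begin{cor}\label{cor-curves}
Let $A$ be a single proper block. Assume that no hyperplane through the origin strictly separates two columns and contains all others. Let $Z\subseteq(\CC^*)^n$ be any irreducible curve that is not contained in a $T$-orbit. Then $V_Z$ is reducible if and only if $\beta$ is resonant.\qed
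\end{cor}

\begin{cor}\label{cor-ode}
Let $A$ be a single proper block, and let $\beta$ be nonresonant. Then $V_k$ is simple if and only if no Kummer period has $\kappa_k\in\ZZ$. In this case every nonzero solution of $M_A(\beta)$ satisfies an irreducible linear differential equation in $x_k$ over $K$ of order $\vol(A)$, and none of lower order.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm-main} to the $k$-th coordinate subtorus. A nonzero solution defines an injective map from $V$ to a field of meromorphic germs, and the class of $1$ is a cyclic vector of the simple connection $V_k$.
\end{proof}

\begin{exa}
Let
\[
A=\begin{pmatrix}1&1&1&-1\\0&1&-1&0\end{pmatrix}.
\]
Every $\beta$ is nonresonant, and the rank is $4$. By Remark~\ref{rmk-periods}, a Kummer period exists only for $\beta_2\in\frac12+\ZZ$. It is then congruent to $(-1,\frac12,\frac12,0)$ modulo $\ZZ^4$. For these $\beta$ the connections $V_2$ and $V_3$ are simple, while $V_1$ and $V_4$ are not. For all other $\beta$, the system is irreducible along the generic translate of every curve not contained in a $T$-orbit.
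\end{exa}

\begin{rmk}
The generic translate in Theorem~\ref{thm-main} cannot be replaced by an arbitrary one. Take two copies of a proper block, with the same nonresonant parameter and without Kummer periods, and let $Z$ be the diagonal. Then $V_Z$ is simple. On $Z$ itself the system is a tensor square, which is reducible.
\end{rmk}

\end{document}
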